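\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\diag}{\mathrm{diag}\,}

\begin{document}

\title{\textbf{Unbroken supersymmetries in the canonical sectors of
AdS$_5$ Chern-Simons supergravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amount of supersymmetry that a canonical background of five-dimensional
$SU(2,2|N)$ Chern-Simons supergravity can preserve is determined for every
$N$. A background is canonical if its constraints are regular and it carries
the maximal number of degrees of freedom. The complete list of possible numbers
of Killing spinors is obtained with no assumption on the metric, the torsion,
the gauge fields or the topology, and every number in the list is realized by a
smooth solution. Out of $4N$ supersymmetries, the largest number that can
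survive is $2,2,6,12,12,12$ for $N=1,\dots,6$, and $4N-8$ for $N\geq7$.

For $N=4$ the bound is saturated by states that preserve three quarters of the
supersymmetry, whose general local form is found. They are waves with null
torsion. Torsion-free canonical backgrounds of this theory preserve at most one
half.
\end{abstract}

\section{Introduction}

Supergravity in three dimensions can be written as a Chern-Simons (\textbf{CS})
theory for a super-AdS group \cite{AT}. The same construction works in five
dimensions, with gauge group $SU(2,2|N)$ \cite{Cham}, and in higher odd
dimensions \cite{TZ}. Beyond three dimensions these theories have local degrees
of freedom, whose number depends on the background \cite{BGH}. A background is
\emph{generic} if the symplectic matrix has maximal rank on it, and
\emph{regular} if the constraints are functionally independent there. Those
with both properties are called \emph{canonical} \cite{MTZ1}, and they are the
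ones to which Dirac's formalism applies as it stands.

The usual candidate for a vacuum, AdS space with no matter, has vanishing gauge
curvature and is neither generic nor regular. Some curvature has to be switched
on, and curvature obstructs Killing spinors. It is then natural to ask how much
supersymmetry a canonical background can keep.

So far this question has been approached through examples. For $N=4$, AdS space
with only a $U(1)$ field strength keeps all sixteen supersymmetries and is
generic \cite{CTZ}, but it is irregular \cite{MTZ1}. Mi\v{s}kovi\'c, Troncoso
and Zanelli \cite{MTZ2} restored regularity by adding an $SU(4)$ field, and so
obtained canonical BPS states for $N=4$. They exhibited two Killing spinors on
a toroidal quotient of AdS space; the covering space of their solution has
eight, as noted in Sect.~4.1. Their analysis was extended to 2-branes, which
are locally AdS away from a singular source, in \cite{EGMZ}. Other
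supersymmetric solutions include complex self-dual backgrounds for $N=2$
\cite{Ban}, half-BPS states with torsion \cite{CGT}, and $N=4$ black holes that
preserve $1/2$ or $1/16$ of the supersymmetry \cite{AGLM}. To our knowledge, no
general restriction on the supersymmetry of canonical backgrounds has been
derived, and no canonical $N=4$ background with more than eight Killing spinors
has been given.

Here the question is answered completely. Let $n\leq4N$ be the complex
dimension of the space of Killing spinors. Define the sets
\begin{equation}
\mathcal S_N=\{0,1,\dots,3N-6\}\cup\{3N-3\}\cup\{0,4,8,\dots,4N-8\}
\label{SN}
\end{equation}
for $N=3$, $N=7$ and $N\geq9$, and
\begin{equation}
\begin{array}{ll}
\mathcal S_1=\mathcal S_2=\{0,1,2\}\,,\qquad &
\mathcal S_4=\{0,1,\dots,8,10,12\}\,,\medskip\\
\mathcal S_5=\mathcal S_6=\{0,1,\dots,10,12\}\,,\qquad &
\mathcal S_8=\{0,1,\dots,16,18,20,21,24\}\,.
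\end{array}
\label{Sexc}
\end{equation}
The main result is the following.

\begin{quote}
\emph{If a bosonic solution on a connected spacetime is canonical at one point
at least, then $n\in\mathcal S_N$. Conversely, for every $n\in\mathcal S_N$
there is a smooth solution with exactly $n$ Killing spinors which is canonical
everywhere and has a conformally compact Lorentzian metric on
$\mathbb R\times B^4$, where $B^4$ is the open ball.}
\end{quote}

Killing spinors will be counted through the holonomy of the connection, a
method familiar from eleven dimensions \cite{Hol} and from three-dimensional CS
supergravity \cite{DD}. What makes the present problem solvable is that the
symplectic matrix is governed by the same holonomy representations. Killing
spinors involve differences of eigenvalues of the curvature, while the
symplectic matrix involves their sums.

Section 2 puts the bosonic sector in matrix form. In Sect.~3 the canonical
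conditions are reduced to the invertibility of one linear map. Solutions with
every $n\in\mathcal S_N$ are constructed in Sect.~4. In Sect.~5 all other
values are excluded and the maximal states for $N=4$ are classified. Section 6
contains the conclusions, and an elementary fact about two-forms is proved in
the Appendix.

\section{The bosonic sector of AdS$_5$ supergravity}

The algebra $su(2,2|N)$, of dimension $\Delta=N^2+8N+15$, acts by
supertraceless matrices on $V_0\oplus V_1$. Here $V_0=\mathbb C^4$ carries a
Hermitian form $\bar vw$ of signature $(2,2)$, and $V_1=\mathbb C^N$ a positive
one. The Lagrangian is defined by $dL\propto\Str\mathbf F^3$, with
$\mathbf F=d\mathbf A+\mathbf A^2$, and wedge products are understood. In the
conventions of \cite{MTZ2}, a connection with vanishing gravitini reads
$\mathbf A=\diag(\mathcal W,\mathcal A)$, where
\begin{equation}
\mathcal W=\frac14\,\omega^{ab}\Gamma_{ab}+\frac1{2\ell}\,e^a\Gamma_a
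+\frac i4\,b\,,\qquad \mathcal A=a+\frac iN\,b\,.
\end{equation}
The fields $a$ and $b$ are the $SU(N)$ and $U(1)$ potentials. Since the
superdeterminant is one, the bosonic gauge group consists of the pairs
\begin{equation}
(h_0,h_1)\in U(2,2)\times U(N)\,,\qquad \det h_0=\det h_1\,.
\label{det}
\end{equation}
We write the curvature as
\begin{equation}
\mathbf F=iF\,,\qquad F=\diag(X,Y)\,,\qquad \tr X=\tr Y\,.
\label{trace}
\end{equation}
The traceless part of $iX$ is the AdS curvature,
$\frac14(R^{ab}+\ell^{-2}e^ae^b)\Gamma_{ab}+\frac1{2\ell}T^a\Gamma_a$.

The field equations say that $\Str(F^2\lambda)=0$ for all $\lambda$ in the
algebra. The only matrices orthogonal to all supertraceless ones are the
multiples of the identity. Hence the equations are equivalent to
\begin{equation}
F^2=\mu\,\mathbf 1
\label{eom}
\end{equation}
for some four-form $\mu$.

A supersymmetry parameter is a $4\times N$ matrix $\epsilon:V_1\to V_0$. It is
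a Killing spinor if
\begin{equation}
d\epsilon+\mathcal W\epsilon-\epsilon\mathcal A=0\,,
\label{KSE}
\end{equation}
and this requires
\begin{equation}
X\epsilon=\epsilon Y\,.
\label{int}
\end{equation}

\section{Canonical sectors}

The canonical conditions are algebraic. They refer to the curvature at one
point, pulled back to the spatial section through that point, and in this
section all forms are understood in that sense. Complexification does not
change ranks, so we work with complex matrices.

The symplectic matrix is $\Omega^{ij}_{KL}\propto
g_{KLM}\varepsilon^{ijkl}F^M_{kl}$, where $g_{KLM}$ is the symmetrized
supertrace. On one-forms $u,u'$ it gives $\Str(\mathcal T u\,u')$ up to a
constant factor, where
\begin{equation}
\mathcal Tu=Fu+uF\,.
\end{equation}
We regard $\mathcal T$ as a map from one-forms to three-forms with values in
\emph{all} $(4+N)\times(4+N)$ matrices. In four dimensions these two spaces
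have the same dimension. A null vector of $\Omega$ is a supertraceless $u$ such
that $\mathcal Tu$ is a three-form times $\mathbf 1$. Spatial diffeomorphisms
always provide null vectors $i_\xi F$, because
\begin{equation}
\mathcal T(i_\xi F)=(i_\xi\mu)\,\mathbf 1\,.
\label{diffeo}
\end{equation}

Following \cite{BGH,MTZ1}, a solution is generic if the $i_\xi F$ span a
four-dimensional space and there are no other null vectors.\footnote{This is
equivalent to $\mathrm{rank}\,\Omega=4\Delta-4$. Indeed, suppose that
$i_\xi F=0$ with $\xi\neq0$. The one-forms annihilated by $\xi$ span $3\Delta$
dimensions, and $\Omega$ sends them to a space of dimension at most $\Delta$.
There are then at least $2\Delta>4$ null vectors.} It is regular if the
Jacobian of the constraints with respect to $F$ has rank $\Delta$. This means
that there is no supertraceless matrix $\lambda\neq0$ for which
$F\lambda+\lambda F$ is a two-form times $\mathbf 1$.

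\subsection{A criterion}

Assume $\mu\neq0$, so that every three-form equals $i_\xi\mu$ for a unique
$\xi$. If $\mathcal T$ is invertible, (\ref{diffeo}) shows that the null
vectors are exactly the $i_\xi F$ and that these are independent. The solution
is then generic.

Conversely, let the solution be generic and let $\mathcal Tu=0$. Cyclicity of
the supertrace gives
\[
0=\Str(\mathcal Tu\;i_\xi F)=\Str\big(u\,i_\xi(F^2)\big)=(\Str u)\,i_\xi\mu
\]
for all $\xi$, so $\Str u=0$. Thus $u$ is a null vector, $u=i_\xi F$, and
(\ref{diffeo}) forces $\xi=0$. Therefore $\mathcal T$ is invertible.

Suppose now that the components of $X$ and $Y$ are block upper triangular in
some basis. Call the diagonal blocks $G_a$ the \emph{blocks} of $F$; each obeys
$G_a^2=\mu\mathbf 1$. Write $u_{ab}$ for the corresponding parts of $u$ and
order them by $b-a$. Then $\mathcal T$ is block triangular, with diagonal
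entries
\begin{equation}
\mathcal T_{ab}\,u_{ab}=G_au_{ab}+u_{ab}G_b\,.
\label{Tab}
\end{equation}
Hence $\mathcal T$ is invertible precisely when all the $\mathcal T_{ab}$ are.

Multiplication by a two-form $f$ maps one-forms isomorphically onto three-forms
if and only if $f^2\neq0$. Define a scalar product of two-forms by
$fg=(f\cdot g)\,\mu$. A one-dimensional block is then a unit vector,
$f\cdot f=1$. For two such blocks $(f+g)^2=2(1+f\cdot g)\mu$, so that
$\mathcal T_{ab}$ is invertible exactly when $f\cdot g\neq-1$.

It remains to examine regularity. Let a generic solution be irregular, with
$\lambda$ as above. Then $\alpha\lambda$ is a null vector for every one-form
$\alpha$. These vectors span four dimensions, so they coincide with the
$i_\xi F$, and $F=f\lambda$ for a two-form $f$. By (\ref{eom}), $\lambda^2$ is
a nonzero multiple of $\mathbf 1$, so $\lambda$ is diagonalizable with
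eigenvalues $\pm c$. The two signs cannot both occur, since they would give
opposite blocks. Thus $F$ is a two-form times $\mathbf 1$, which by
(\ref{trace}) requires $N=4$. This is the background of \cite{CTZ}, and it is
irregular, as $\lambda=\mathbf 1$ shows.

In sum,
\begin{quote}
\emph{a solution with $\mu\neq0$ is canonical if and only if all the maps
(\ref{Tab}) are invertible and $F$ is not proportional to the identity.}
\end{quote}

\subsection{Restrictions on the blocks}

Three consequences will be used repeatedly. They hold for any canonical
solution with $\mu\neq0$.

(\emph{i}) One-dimensional blocks obey $f\cdot g\neq-1$. In particular,
$g=cf$ implies $c=1$.

(\emph{ii}) No $2\times2$ block $G$ is traceless. Otherwise $Gu+uG$ would be
scalar for traceless $u$, and $\mathcal T_{aa}$ would map a twelve-dimensional
space into a four-dimensional one.

(\emph{iii}) One-dimensional blocks cannot obey $s_1f_1+s_2f_2+s_3f_3=0$ with
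a nonzero coefficient equal to the sum of the other two. Indeed, let
$s_1=s_2+s_3\neq0$, with the labels chosen so that $s_2\neq0$. Squaring
$s_3f_3=-s_1f_1-s_2f_2$ gives $f_1\cdot f_2=-1$, against (\emph{i}).

\section{Canonical BPS solutions}

We first construct connections on a neighborhood of the origin of
$\mathbb R^4$. They become five-dimensional solutions when they are extended
with no time dependence and no time component. An invertible vielbein is
supplied in Sect.~4.4.

Except in Sect.~4.3, the connections have the form
\begin{equation}
\mathbf A=\frac i2\,F_{jk}\,x^jdx^k\,,
\label{linear}
\end{equation}
with constant commuting matrices $F_{jk}$, and $\mu=d^4x$. The scalar product
of real two-forms then has signature $(3,3)$. The Killing spinors of
(\ref{linear}) are exactly the constant solutions of (\ref{int}): these solve
(\ref{KSE}), and a Killing spinor is fixed by its value at one point.

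\subsection{Abelian solutions}

Take $F$ diagonal, as in the example given for pure gravity in \cite{BGH}. Let
its entries be distinct real two-forms $f_1,\dots,f_p$, with $p\geq2$. Let
$f_a$ occur $k_a$ times in $X$ and $m_a$ times in $Y$, and put $s_a=k_a-m_a$.
By (\ref{trace}), (\ref{eom}) and Sect.~3.1, this is a canonical solution if
and only if
\begin{equation}
f_a\cdot f_a=1\,,\qquad \sum_a s_af_a=0\,,\qquad f_a\cdot f_b\neq-1\,.
\label{polygon}
\end{equation}
The number of its Killing spinors is $n=\sum_ak_am_a$.

Call a list $(s_a)$ \emph{admissible} if, after its zeros are removed, it is
empty, or has at least four entries, or has three entries none of which is the
sum of the other two. It is shown in the Appendix that (\ref{polygon}) has a
solution with distinct $f_a$ for every admissible list.

In the table below, $(k\,|\,m)$ or $(k,k'\,|\,m,m')$ gives the multiplicities
of one or two distinguished forms. Every other diagonal entry is a new form
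that occurs only once. The number of these in $Y$ is $r$, and $-1^{[r]}$ stands
for $r$ entries equal to $-1$.
\begin{equation}
\begin{array}{c|l|l|l}
 & \text{multiplicities} & (s_a) & n\\ \hline
1 & (4\,|\,m),\ \ r\geq2 & (4-m,-1^{[r]}) & 4m\\
2 & (3,1\,|\,m,m'),\ \ r\geq2,\ m'\leq2 & (3-m,1-m',-1^{[r]}) & 3m+m'\\
3 & (3,1\,|\,N-1,0) & (4-N,1,-1) & 3N-3\\
4 & (3,1\,|\,N-3,2),\ \ N\geq3 & (6-N,-1,-1) & 3N-7\\
5 & (3,1\,|\,3,1),\ \ N=4 & (0,0) & 10\\
6 & (2\,|\,m) & (2-m,1,1,-1^{[r]}) & 2m\\
7 & (1\,|\,1) & (0,1,1,1,-1^{[r]}) & 1
\end{array}
\label{table}
\end{equation}

In rows 1 and 2 the list is admissible whenever $r\geq3$. For $r=2$ it either
has four nonzero entries or reduces to $(6-N,-1,-1)$, which is admissible
unless $N=6$ or $8$. Thus row 1 gives all multiples of four up to $4N-8$,
except $(N,n)=(6,16)$ and $(8,24)$. Row 2 gives all $n\leq3N-6$, except
$n=3N-7$ and $(N,n)=(6,10)$ and $(8,16)$. The last of these is already provided
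by row 1.

Row 3 is admissible unless $N=2,4,6$, and row 4 unless $N=6,8$. Rows 5 and 7
are always admissible. Row 6 is admissible for $(N,m)=(1,1)$, $(2,1)$, $(5,5)$
and $(6,5)$, which give $n=2,2,10,10$.

Comparison with (\ref{SN}) and (\ref{Sexc}) shows that the table produces every
element of every $\mathcal S_N$, except for
\begin{equation}
(N,n)=(4,7)\,,\quad(4,12)\,,\quad(8,24)\,.
\end{equation}

The BPS state of \cite{MTZ2} has $X=f\mathbf 1_4$ and $Y=\diag(f,f,f+h,f-h)$,
with $fh=h^2=0$. At each point this is row 1 with $N=4$ and $m=2$, and the
state has eight Killing spinors on its covering space.\footnote{The ansatz of
\cite{MTZ2}, with $SU(N)$ curvature along $dx^1dx^2$ and $(db)^2\neq0$, was
proposed for all $N$. It gives $\frac14\tr X^2=(db)^2/16$ and
$\frac1N\tr Y^2=(db)^2/N^2$, so it solves (\ref{eom}) only for $N=4$.}

\subsection{$N=4$}

The two missing values for $N=4$ come from a nilpotent curvature. Let
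$v\in V_0$ be a nonzero null vector and put $\Pi=v\bar v$. This matrix is
Hermitian and traceless, $\Pi^2=0$, and its kernel is the three-dimensional
space $v^\perp$. Take
\begin{equation}
X=f\mathbf 1_4+h\,\Pi\,,\qquad Y=f\mathbf 1_4\,,\qquad
f^2\neq0\,,\quad fh=0\,,\quad h\neq0\,.
\label{wave}
\end{equation}
Equations (\ref{trace}) and (\ref{eom}) hold. In a triangular basis all blocks
equal $f$, and $F$ is not proportional to the identity, so the solution is
canonical. Condition (\ref{int}) says that the four columns of $\epsilon$ lie
in $v^\perp$. Hence $n=12$.

For the other value, split $V_0=\mathbb C^{2,1}\oplus\mathbb C$ orthogonally,
with $v$ in the first summand, and take
\begin{equation}
X=\diag(f\mathbf 1_3+h\Pi,\;g)\,,\qquad Y=\diag(f\mathbf 1_3,\;g)\,.
\end{equation}
Here $f$ and $h$ are as before, and $g\neq f$ is a unit form with
$f\cdot g\neq-1$. The blocks are $f$ and $g$, so this solution is also
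canonical. By (\ref{int}), the first three columns of $\epsilon$ lie in the
two-dimensional space $v^\perp\cap\mathbb C^{2,1}$, and the last one lies in
the second summand. Hence $n=3\times2+1=7$.

\subsection{$N=8$}

The remaining case needs a non-Abelian field. Let
$d\beta=f=dx^1dx^4+dx^2dx^3$, let $\sigma_j$ be the Pauli matrices, and set
\begin{equation}
\mathcal W=i\beta\,\mathbf 1_4\,,\qquad
\mathcal A=i\,\diag\big(\beta\,\mathbf 1_6,\;
-\beta\,\mathbf 1_2+x^3dx^1\sigma_1+x^4dx^2\sigma_2\big)\,.
\end{equation}
The blocks are $f$ and $G=-f+H$, where $H=\sum_jh_j\sigma_j$ and
\[
h_1=dx^3dx^1\,,\qquad h_2=dx^4dx^2\,,\qquad h_3=-2x^3x^4\,dx^1dx^2\,.
\]
Since $h_j^2=fh_j=0$, we have $G^2=f^2$. The traces of $X$ and $Y$ agree, so
this is a solution.

Invertibility of $\mathcal T$ is an open condition, and it is enough to check
it at the origin, where $h_3=0$. Let $P_1$ be the span of $dx^1,dx^3$ and $P_2$
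the span of $dx^2,dx^4$. On one-forms, multiplication by $h_j$ ($j=1,2$) has
kernel $P_j$ and image $fP_j$, and the two images are complementary.

The map between two blocks $f$ is invertible. The maps between $f$ and $G$ are
$u\mapsto Hu$ and $u\mapsto uH$. If either vanishes, then $h_1u=h_2u=0$, and so
$u=0$. Finally, for $u=u_0+\sum_ju_j\sigma_j$, the equation $Gu+uG=0$ reads
\[
fu_j=h_ju_0\,,\qquad fu_0=h_1u_1+h_2u_2\,.
\]
The first relation gives $u_1\in P_1$ and $u_2\in P_2$, so the second gives
$u_0=0$. The first then gives $u_j=0$. The solution is therefore canonical near
the origin.

Every constant $\epsilon$ whose last two columns vanish is a Killing spinor.
For those two columns, (\ref{int}) reads $\epsilon H=2f\epsilon$, and
multiplication by $f$ shows that they must vanish. Hence $n=24$.

\subsection{Spacetime geometry}

Write global AdS space on $\mathbb R\times B^4$ as
\begin{equation}
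d\bar s^2=\frac{\ell^2}{(1-|x|^2)^2}
\left[-(1+|x|^2)^2dt^2+4\,dx^jdx^j\right].
\end{equation}
Its AdS connection is flat, and so equals $U^{-1}dU$ for a map $U$ into
$SU(2,2)$. For each generator $J_I$ of $su(2,2)$, the matrix $U^{-1}J_IU$ is
covariantly constant. Its translational part is $\bar e^a_\mu K_I^\mu/\ell$,
where $\bar e^a$ is the AdS vielbein and $K_I$ the Killing vector associated
with $J_I$.

Pull back any of the above solutions by $(t,x)\mapsto\delta x$, with $\delta>0$
small, and call its $su(2,2)$ part $\alpha^IJ_I$. Then apply the gauge
transformation $U$. These operations preserve the field equations, the
canonical conditions and the number $n$. The vielbein becomes
\begin{equation}
e^a=\bar e^a_\mu\,\big(dx^\mu+\alpha^IK_I^\mu\big)\,.
\label{vielbein}
\end{equation}
The $K_I^\mu$ extend smoothly to $|x|=1$ and are periodic in $t$, so they are
bounded, while $\alpha^I=O(\delta)$. For small $\delta$ the vielbein is thus
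invertible everywhere. The rescaled metric $(1-|x|^2)^2ds^2$ is smooth and
Lorentzian up to the boundary, and the surfaces of constant $t$ are spacelike.
For row 1 of (\ref{table}) and for the solution of Sect.~4.3, $\alpha^I=0$ and
the spacetime is exactly global AdS.

This proves the existence part of the main result.

\section{Bound on the number of Killing spinors}

Consider now an arbitrary bosonic solution on a connected spacetime, canonical
at some point. Let $\mathcal H$ be the full holonomy group at that point, which
consists of pairs (\ref{det}). Killing spinors correspond to the linear maps
$V_1\to V_0$ that commute with $\mathcal H$. The components of $\mathbf F$ lie
in the Lie algebra of $\mathcal H$ \cite{KN}. Hence invariant subspaces, and
quotients by them, give blocks in the sense of Sect.~3.

The representation $V_1$ is unitary. It is therefore a sum of inequivalent
irreducible representations $W_a$, with dimensions $d_a$ and multiplicities
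$m_a\geq1$. Let $k_a$ be the dimension of the space of equivariant maps
$W_a\to V_0$. Their images span a subspace of $V_0$ isomorphic to the sum of
$k_a$ copies of each $W_a$. Thus
\begin{equation}
n=\sum_ak_am_a\,,\qquad \sum_ad_am_a=N\,,\qquad \sum_ad_ak_a\leq4\,.
\label{count}
\end{equation}
No complete reducibility of $V_0$ is assumed. We call $R$ the part of $V_1$
formed by the summands with $k_a=0$. Its dimension is $r$ and its curvature
block is $G$.

In each case to be examined there is a one-dimensional $W_a$ with $k_a\geq1$,
and this guarantees that $\mu\neq0$. To see it, let $f$ be the curvature of
$W_a$, so that $\mu=f^2$, and let $\epsilon$ be a nonzero Killing spinor that
factors through $W_a$. If $f^2=0$, there is a one-form $\alpha\neq0$ with
$f\alpha=0$. Then $\mathcal T(\alpha\epsilon)=2f\alpha\epsilon=0$, which is a
fermionic null vector of $\Omega$ and contradicts genericity. The rules
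(\emph{i})--(\emph{iii}) are therefore available.

\subsection{The possible values of $n$}

We distinguish cases by the largest $k_a$. When it is three or four, the
corresponding representation is one-dimensional. It will be called $W$, with
multiplicity $m$ and curvature $f$.

\subparagraph{Largest $k_a$ equal to four.}
Here $X=f\mathbf 1_4$, $n=4m$, $m+r=N$ and $\tr G=(4-m)f$. If $r=0$, then $F$
is proportional to the identity. The same is true if $r=1$, because (\emph{i})
gives $G=f$. Hence $r\geq2$, and (\emph{ii}) excludes $r=2$ with $m=4$. So $n$
is a multiple of four with $n\leq4N-8$ and $(N,n)\neq(6,16)$. All such numbers
belong to $\mathcal S_N$.

\subparagraph{Largest $k_a$ equal to three.}
Let $S\subset V_0$ be the sum of the three copies of $W$, and let $g$ be the
curvature of the line $V_0/S$. By (\ref{count}), at most one other summand has
$k_a\neq0$. If present, it has $d_a=k_a=1$ and is isomorphic to $V_0/S$. Call
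its multiplicity $m'$, with $m'=0$ if it is absent. Then $m+m'+r=N$, and
\begin{equation}
n=3(N-r)-2m'\,,\qquad \tr G=(3-m)f+(1-m')g\,.
\label{three}
\end{equation}
Note that $\mathcal S_N$ contains every $n\leq3N-6$, except $3N-7$ for $N=6,8$.
It also contains $3N-3$, except for $N=2,4,6$.

If $r\geq2$, then $n=3N-6$ or $n\leq3N-8$, so $n\in\mathcal S_N$.

If $r=0$, then $(3-m)f+(1-m')g=0$. Either both coefficients vanish, or
(\emph{i}) gives $g=f$ and their sum vanishes. In both cases $N=4$. Then
$n=12-2m'$ is even and belongs to $\mathcal S_4$.

If $r=1$, then $n=3N-3-2m'$, and (\ref{three}) is a linear relation among the
three one-dimensional blocks $f,g,G$, with coefficients $(3-m,1-m',-1)$. The
value of $n$ can lie outside $\mathcal S_N$ only in the following cases.
\begin{itemize}
\item $m'=1$. Then $G=(5-N)f$, so (\emph{i}) gives $N=4$. Thus $n=7$, which is
in $\mathcal S_4$.
\item $N=6$. The first two coefficients add up to the third, which is forbidden
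by (\emph{iii}).
\item $(N,m')=(2,0)$ or $(8,2)$. The coefficients are $(2,1,-1)$ or
$(-2,-1,-1)$, again forbidden by (\emph{iii}).
\item $(N,m')=(4,0)$. Here $V_1$ consists of three copies of $W$ and the line
$R$, so (\ref{det}) gives $V_0/S\simeq R$. The Hermitian form identifies the
invariant line $S^\perp$ with the conjugate dual of $V_0/S$. As $R$ is unitary,
it follows that $S^\perp\simeq R$. So $R$ embeds in $V_0$, contrary to its
definition.
\end{itemize}

\subparagraph{All $k_a$ at most two.}
In this case
\begin{equation}
2N-n=\sum_am_a(2d_a-k_a)\geq0\,.
\label{deficit}
\end{equation}
The only numbers up to $2N$ that are missing from $\mathcal S_N$ are $n=2N-1$
for $N=2,3,6$, and $n=4$ for $N=2$.

Let $n=2N-1$, with $N\geq2$. By (\ref{deficit}) and (\ref{count}), $V_1$
contains just two types of summand, both one-dimensional. One has $k_a=2$,
multiplicity $N-1$ and curvature $f$. The other has $k_a=1$, multiplicity one
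and curvature $g$. The blocks of $X$ are $f,f,g$ and a fourth one, which equals
$(N-3)f$ by (\ref{trace}). Rule (\emph{i}) then forces $N=4$.

Let $N=2$ and $n=4$. Then $V_1$ is a sum of two lines, each with $k_a=2$. If
they are inequivalent, with curvatures $f$ and $g$, then (\ref{trace}) reads
$2f+2g=f+g$, against (\emph{i}). If they are equivalent, the quotient of $V_0$
by the two copies of this line is a traceless $2\times2$ block, against
(\emph{ii}).

Thus $n\in\mathcal S_N$ in all cases, and the main result is proved. In
particular, the sharp bound is
\begin{equation}
\begin{array}{c|ccccccc}
N & 1 & 2 & 3 & 4 & 5 & 6 & \geq7\\ \hline
n_{\max} & 2 & 2 & 6 & 12 & 12 & 12 & 4N-8
\end{array}
\label{bound}
\end{equation}

\subsection{States that saturate the bound}

For $N\geq7$, the value $4N-8$ arises only when some $k_a$ equals four. The
maximal states are then locally AdS, and the part $R$ of $V_1$ that breaks
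supersymmetry is two-dimensional. For $N=8$ its curvature cannot be
diagonalized, since the two eigenvalues would violate (\emph{iii}). This is why
a non-Abelian field was needed in Sect.~4.3.

For $N=4$, the value $n=12$ arises only from (\ref{three}) with $m=4$. The
argument used above for $S^\perp$ now gives $S^\perp\simeq W$. Since $S$
contains every copy of $W$ in $V_0$, we have $S^\perp\subset S$. Thus
$S=v^\perp$ for a null vector $v$.

Let $i\beta$ be a local connection on the line bundle associated with $W$. The
$u(2,2)$ connection $\mathcal W-i\beta$ has three parallel sections that span
$S$. Complete them to a frame with constant scalar products. In this frame the
connection is anti-Hermitian and annihilates $v^\perp$, so it is proportional
to $i\Pi$. Therefore \emph{every canonical $N=4$ solution with twelve Killing
spinors is locally gauge equivalent to}
\begin{equation}
\mathcal W=i(\beta\,\mathbf 1_4+c\,\Pi)\,,\qquad
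\mathcal A=i\beta\,\mathbf 1_4\,,\qquad d\beta\,dc=0\,,
\label{general}
\end{equation}
where $\beta$ and $c$ are real one-forms and the last condition is (\ref{eom}).
Conversely, (\ref{general}) is canonical wherever $(d\beta)^2$ and $dc$ are
nonzero on the spatial section, and it then has exactly twelve local Killing
spinors.

In a basis where the Hermitian form is off-diagonal, translations of the
Poincar\'e patch are off-diagonal $2\times2$ blocks, and the null ones have
rank one. Hence $i\Pi$ is a null translation. Using Poincar\'e coordinates in
(\ref{vielbein}), with $K=\partial_+$, we find
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\left[dz^2+dy_1^2+dy_2^2+2\,dx^-(dx^++c)\right],
\qquad T^+=\frac{\ell}{z}\,dc\,,
\end{equation}
and the other components of the torsion vanish. With
$x^\pm=(x\pm t)/\sqrt2$, an example on the whole patch is
\[
c=\tanh y_1\,dy_2\,,\qquad \beta=z\,dy_1+x\,dy_2\,.
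\]
Its surfaces of constant $t$ are spacelike, and it is canonical at every point.

The torsion cannot be avoided. Suppose that $T^a=0$ and $n>2N$, for any $N$.
Then some $k_a\geq3$, so at every point each component of the AdS curvature has
an eigenspace of dimension at least three. This component lies in the Lorentz
algebra $sp(1,1)$, and so commutes with an antilinear map $C$ on $V_0$ with
$C^2=-1$. The map $C$ sends the eigenspace to that of the conjugate eigenvalue.
The two spaces must intersect, so they coincide. A space invariant under $C$
has even dimension, and so the eigenspace is all of $V_0$. Being traceless, the
component vanishes.

Thus \emph{a torsion-free solution that preserves more than half of the
supersymmetry is locally AdS}. On its universal cover $\mathcal H$ acts on
$V_0$ by scalars, so some $k_a$ equals four, and $n\leq4N-8$ if the solution is
canonical. For $N\geq5$ the bound (\ref{bound}) is attained without torsion.
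For $N=4$ the torsion-free maximum is eight, which is the value reached on the
covering space of the solution of \cite{MTZ2}.

\section{Conclusions}

The numbers of Killing spinors that occur in the canonical sectors of
$SU(2,2|N)$ CS supergravity are exactly those in (\ref{SN}) and (\ref{Sexc}).
Canonical BPS states exist for every $N$, but none is maximally supersymmetric.
For $N\geq7$ the best possible fraction is $1-2/N$, and it is reached on global
AdS space. For $N=4$ it is $3/4$, and it is reached only by the waves
(\ref{general}).

The list also provides a quick test for known solutions. Any bosonic solution
with $n\notin\mathcal S_N$, such as a half-BPS state of the $N=2$ theory, is
degenerate or irregular at every point. Quotients can lower $n$, but they
cannot produce a value outside the list. This differs from ordinary gauged
supergravity, where quotients of AdS space realize a fraction that is forbidden
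locally \cite{FGS}.

The charges and the energy bound discussed in \cite{MTZ2,EGMZ} have not been
reexamined here, and no claim about stability is made. That question requires a
choice of boundary conditions, and the maximal states found above are natural
backgrounds on which to study it. It would also be interesting to know whether
the criterion of Sect.~3 has a useful analogue in seven and eleven dimensions.

\appendix

\section{Closed polygons of two-forms}

We show that (\ref{polygon}) has a solution with distinct vectors
$f_a\in\mathbb R^{3,3}$ for every admissible list of real numbers $s_a$. We use
the fact that a real quadric $w\cdot w=\mathrm{const}$ of signature $(2,3)$ or
$(3,3)$ is not covered by finitely many affine hyperplanes.

The vectors with $s_a=0$ can be added at the end, one at a time, by choosing
unit vectors off the hyperplanes $f\cdot f_b=\pm1$ defined by the previous
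ones. We may therefore assume that there are $q\geq3$ entries, all nonzero.

For $q=3$, choose linearly independent unit vectors with
\[
f_1\cdot f_2=\frac{s_3^2-s_1^2-s_2^2}{2s_1s_2}\,.
\]
This is possible for any value of the right-hand side, because $f_1^\perp$ has
signature $(2,3)$. Then $f_3=-(s_1f_1+s_2f_2)/s_3$ is a unit vector, and the
three vectors are pairwise independent. The product $f_1\cdot f_2$ equals $-1$
only if $s_3=\pm(s_1-s_2)$, and likewise for the other pairs. Admissibility
excludes these cases.

For $q\geq4$ we use induction. Choose $s\neq0$ such that
$(s_1,\dots,s_{q-2},s)$ is admissible and $s^2\neq(s_{q-1}-s_q)^2$. Only
finitely many values of $s$ are excluded. Let $f_1,\dots,f_{q-2},f$ be a
solution for the shorter list, and put
\[
f_{q-1}=\gamma f+w\,,\qquad f_q=\frac{sf-s_{q-1}f_{q-1}}{s_q}\,,\qquad
\gamma=\frac{s^2+s_{q-1}^2-s_q^2}{2ss_{q-1}}\,,
\]
where $w\in f^\perp$ and $w\cdot w=1-\gamma^2$. Both new vectors have unit
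norm, and $\sum_as_af_a=0$. The condition on $s^2$ gives
$f_{q-1}\cdot f_q\neq-1$, and $f_{q-1}\neq f_q$ if $w\neq0$.

For $a\leq q-2$ we have $f_a\neq\pm f$, so $f_a$ has a nonzero projection on
$f^\perp$. Each of the equations $f_a\cdot f_{q-1}=\pm1$ and
$f_a\cdot f_q=\pm1$ therefore confines $w$ to an affine hyperplane. Any
$w\neq0$ on the quadric and off these hyperplanes gives the required solution.

\end{document}
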